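\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{illustration}[theorem]{Illustration}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\fo}{f^\circ}
\newcommand{\go}{g^\circ}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\title{Attainable radii and exact risk of adaptive testing\\ for circular convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study goodness-of-fit testing for a circular density observed with additive
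error, over an arbitrary collection of ellipsoids. Up to constants, and for every
sample size, one test attains a prescribed family of separation radii if and only
if the family satisfies an explicit inequality of Kraft type. Sufficiency needs no
assumption. Necessity holds under a logarithmic decay condition on the ellipsoids,
for any error density if the null is bounded away from zero, and for nulls with
zeros under a further regularity condition. Counterexamples show that neither
condition can be dropped. The criterion gives the minimal adaptive factor of every
such collection. For mildly ill-posed models with a null bounded away from zero we
also find the exact constant and the limit of the adaptive minimax risk, over any
bounded infinite set of ordinary or super smoothness parameters.
\end{abstract}

\section{Introduction}
\paragraph{The statistical model.}
We observe $n\ge2$ independent copies $Y_1,\dots,Y_n$ of the sum modulo one of a
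random variable $X$ and an independent error, both with values in the circle
$[0,1)$. Their densities $f$ and $\varphi$ lie in the set $\mathcal D$ of
square-integrable probability densities, and $\varphi$ is known. The observations
have density $g=f*\varphi$, where $*$ is circular convolution. Let $\|\cdot\|$ be
the $L^2$-norm, $e_j(x)=\exp(2\pi\mathrm ijx)$ and $h_j=\int h\bar e_j$. We assume
$\varphi_j\neq0$ for all $j\in\mathbb Z$ and put
\[
\nu_k^4=\sum_{0<|j|\le k}|\varphi_j|^{-4},\qquad m_k=\max_{1\le j\le k}|\varphi_j|^{-1}.
\]

\paragraph{Testing task.}
Fix a null density $\fo\in\mathcal D$ and write $\go=\fo*\varphi$ and $h=f-\fo$.
A regularity sequence is a non-increasing sequence $a$ in $(0,1]$ that tends to
zero. It defines $\|h\|_a^2=\sum_{j\ne0}a_{|j|}^{-2}|h_j|^2$. Given $R>0$, a
non-empty collection $\cA$ of such sequences and positive radii
$\rho=(\rho_a)_{a\in\cA}$, the risk of a test $\Delta$ is
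\[
\cR(\Delta\mid\cA,\rho)=\Pb_{\fo}(\Delta=1)+\sup_{a\in\cA}\,
\sup\{\Pb_f(\Delta=0):f\in\mathcal D,\ \|h\|_a\le R,\ \|h\|\ge\rho_a\},
\]
where $\sup\emptyset=0$. Its infimum over all tests is $\cR(\cA,\rho)$. The
benchmark for a single sequence is $\rho_a(n)$, where
\begin{equation}\label{bench}
\rho_a^2(x)=\max_{k\ge1}\,(a_k^2\wedge\nu_k^2/x);
\end{equation}
see \cite{Bar,LLM} for the Gaussian model and \cite{SJb} for the circle. As in
\cite{SJ}, $1/\delta$ is a \emph{minimal adaptive factor} if
$\cR(\cA,A\rho(\delta n))$ is at most $\alpha$ for all $A\ge\overline A_\alpha$ and
at least $1-\alpha$ for all $A\le\underline A_\alpha$. That paper uses
$\min_k(a_k^2\vee\nu_k^2/x)$, which is never smaller than \eqref{bench} and has the
same order under its balance condition.

\paragraph{Adaptive testing.}
Spokoiny \cite{Spo} showed that unknown smoothness costs a factor
$\sqrt{\log\log n}$ in Gaussian white noise. Related results hold for densities
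\cite{FL}, for deconvolution on the line \cite{BMP} and on the sphere \cite{LP},
and for Gaussian inverse problems \cite{ISS,SJc}. For an interval of Sobolev
exponents in direct Gaussian white noise, the exact risk is due to Ingster and
Suslina \cite[Chapter 7]{IS} and, with unknown $R$, to Ji and Nussbaum \cite{JN}.
For adaptation to sparsity, Kotekal and Gao \cite{KG} express the cost through a
count of dyadic truncation levels, an idea close to the one used here.

Our starting point is the paper of Schluttenhofer and Johannes \cite{SJ}. They
aggregate tests over a finite grid $\cK$ of dimensions and obtain an adaptive
factor between $(1+\log|\cK|)^{1/2}$ and $1+\log|\cK|$. Their lower bound concerns
the uniform null and needs four conditions on $\cA$. It shows, up to constants,
that $\sqrt{\log\log n}$ and $\sqrt{\log\log\log n}$ are minimal for intervals of
ordinary and super smoothness in mildly ill-posed models
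\cite[Theorems 6.3 and 6.4]{SJ}.

\paragraph{Attainable radii.}
We ask which families $\rho$, of any shape, one test can attain. Group the
dimensions into blocks $B_l=\{k:2^l\le\nu_k^4<2^{l+1}\}$, $l\ge1$. Let
$k_a=\#\{j:a_j>\rho_a\}$ and, for $k_a\ge1$, define
\begin{equation}\label{kraft}
x_a=\Big(\frac{n\rho_a^2}{\nu_{k_a}^2}\Big)^2\wedge\frac{n\rho_a^2}{m_{k_a}^2},
\qquad
\Sigma_n(\rho)=\sum_{l\ge1}\ \sup_{a\in\cA:\,k_a\in B_l}e^{1-x_a}.
\end{equation}
The answer is the condition $\Sigma_n(\rho)\le1$, which has the form of Kraft's
inequality for code lengths. If it holds, a large multiple of $\rho$ is attained
(Theorem \ref{ub}). If it fails, every test is nearly powerless at a small multiple
of $\rho$ (Theorem \ref{lb}). We know of no earlier criterion of this kind.

The lower bound carries two conditions. The statement without them is false: for
some nulls with zeros, analytic alternatives are detected polynomially faster than
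\eqref{bench} predicts (Proposition \ref{counter}). We do not describe the
attainable radii when the conditions fail. Finally, Theorem \ref{exact} replaces
the unspecified constants in the two theorems of \cite{SJ} by the exact limit of
the risk, for every null that is bounded away from zero.

\paragraph{Outline of the paper.}
Sections \ref{s:ub} and \ref{s:lb} prove the two halves of the criterion.
Section \ref{s:af} derives adaptive factors and Section \ref{s:ex} the exact risk.
Auxiliary results are in the appendix.

\section{Upper bound via an indirect testing procedure}\label{s:ub}
\paragraph{Definition of the test statistic.}
Let $w_j=w_{-j}\in[0,1]$ vanish unless $0<|j|\le k$. Put
$\lambda_j=w_j|\varphi_j|^{-2}$, $V^2=\sum_j\lambda_j^2$, $M=\max_j\lambda_j$ and
\[
H_g(y,z)=\sum_j\lambda_j(\bar e_j(y)-g_j)(e_j(z)-\bar g_j),\qquad
T_w=\frac1{n(n-1)}\sum_{i\ne i'}H_{\go}(Y_i,Y_{i'}).
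\]
The kernel is real and symmetric. For $w_j=1$ on $0<|j|\le k$ we write $T_k$. This
is the statistic of \cite{SJ}, and then $V=\nu_k^2$ and $M=m_k^2$.

\paragraph{Decomposition of the test statistic.}
Under $\Pb_f$ we have $T_w=\mu+L+U$, where $\mu=\sum_jw_j|h_j|^2$, $U$ is the
canonical U-statistic with kernel $H_g$, and
$L=\frac2n\sum_{i,j}\lambda_j(g_j-\go_j)(e_j(Y_i)-\bar g_j)$. The terms $L$ and $U$
are centred and uncorrelated. Parseval's identity and Lemma \ref{kernel} give
\begin{equation}\label{var}
\Var L\le4\|g\|_\infty M\mu/n,\qquad \Var U\le4\|g\|_\infty V^2/n^2 .
\end{equation}
If $\|h\|\le R$, then $\|g\|_\infty\le\|\go\|_\infty+R\|\varphi\|<\infty$. In this
section constants depend only on $\alpha$, $R$, $\|\varphi\|$ and $\|\go\|_\infty$.

\paragraph{Definition of the test.}
We use a weighted Bonferroni rule, as in \cite{BHL}. Let $y_l\in[1,\infty]$ satisfy
$\sum_le^{-y_l}\le1$, and set $\tau_k=\sqrt{y_l}\,\nu_k^2\vee y_lm_k^2$ for
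$k\in B_l$. Replacing $y_l$ by $y_l\wedge l$ can only decrease $\tau_k$, so we may
assume $y_l\le l$ and $\sum_le^{-y_l}\le2$.

On $B_l$ the sequence $\tau_k$ is non-decreasing and varies by a factor of at most
$\sqrt{2y_l}$. Hence there is a set $\cK_l\subset B_l$ with at most
$1+\log_2\sqrt{2y_l}\le2y_l$ elements such that each $k\in B_l$ has some
$k'\in\cK_l$ with $k'\ge k$ and $\tau_{k'}\le2\tau_k$. The test $\Delta_y$ rejects
if $T_k>C_0\tau_k/n$ for some $k\in\cK_l$ with $2^l\le n^2$.

\begin{proposition}\label{power}
For $\alpha\in(0,1)$ there are constants $C_0,C_1$ such that
$\Pb_{\fo}(\Delta_y=1)\le\alpha/2$, and $\Pb_f(\Delta_y=0)\le\alpha/2$ whenever
$\|h\|\le R$ and $\sum_{|j|\le k}|h_j|^2\ge C_1\tau_k/n$ for some $k$.
\end{proposition}
\begin{proof}
Let $k\in\cK_l$ with $2^l\le n^2$, and let $z=2y_l+1+\log(8/\alpha)$. Then
$z\le Cy_l\le C'\log n$. H\"older's inequality gives
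$(2k)^3\le\|\varphi\|^4\nu_k^4\le2\|\varphi\|^4n^2$. By Lemmas \ref{kernel} and
\ref{conc}, under the null $T_k$ exceeds
\[
\frac Cn\Big\{\sqrt z\,\nu_k^2\Big(1+\frac z{\sqrt n}+\frac{\sqrt k\,z^{3/2}}n\Big)
+zm_k^2\Big\}\le\frac{C_0\tau_k}n
\]
with probability at most $e^{1-z}$. So the level is at most
$\sum_l2y_le^{-2y_l}\alpha/8\le\alpha/2$.

Now let $C_1\ge R^2\vee4C_0$ and let $k\in B_l$ be as in the statement. Then
$\nu_k^2\le\tau_k\le n$, so the block $B_l$ is used by the test. The mean of the
associated $T_{k'}$ satisfies $\mu\ge C_1\tau_{k'}/(2n)\ge2C_0\tau_{k'}/n$. Since
$m_{k'}^2\le\nu_{k'}^2\le\tau_{k'}$, Chebyshev's inequality and \eqref{var} give
$\Pb_f(T_{k'}\le\mu/2)\le16\|g\|_\infty(2/C_1+4/C_1^2)$. This is at most $\alpha/2$
for large $C_1$.
\end{proof}

\begin{theorem}[Sufficiency]\label{ub}
For $\alpha\in(0,1)$ there is a constant $\overline A$ such that, for all $n$,
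$\cA$ and $\rho$ with $\Sigma_n(\rho)\le1$, some test $\Delta_y$ satisfies
$\cR(\Delta_y\mid\cA,A\rho)\le\alpha$ for all $A\ge\overline A$.
\end{theorem}
\begin{proof}
Take $y_l=\inf\{x_a:k_a\in B_l\}$ and $\overline A^2=R^2+C_1$. The hypothesis gives
$y_l\ge1$ and $\sum_le^{-y_l}\le1$. Let $\|h\|_a\le R$ and $\|h\|\ge A\rho_a$. As
$a_{k_a+1}\le\rho_a$, we get $\sum_{|j|\le k_a}|h_j|^2\ge C_1\rho_a^2$, and in
particular $k_a\ge1$. The definition of $x_a$ gives $n\rho_a^2\ge\tau_{k_a}$, so
Proposition \ref{power} applies.
\end{proof}

\begin{remark}
Taking $y_l=1+\log|\cK|$ on the blocks that meet a grid $\cK$, and $y_l=\infty$
elsewhere, recovers the radii of \cite[Proposition 3.1]{SJ}. The assumption
$L^2(\go)=L^2$ made there is not needed. The choice $y_l=1+2\log l$ gives a test
that does not depend on $\cA$ at all.
\end{remark}

\section{Lower bound}\label{s:lb}
We impose the following two conditions.
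\begin{itemize}
\item[(C1)] There is $\mathfrak a<\infty$ with $a_j^2\log(j+1)\le\mathfrak a$ for
all $j\ge1$ and $a\in\cA$.
\item[(C2)] For some $c_\circ>0$, one of the following holds.
\begin{itemize}
\item[(a)] $\fo\ge c_\circ$ almost everywhere.
\item[(b)] $\fo\ge c_\circ$ almost everywhere on an open arc $I$. Moreover, for some
$C_\circ\ge1$ and $\gamma\in(0,1)$, the weights
$\omega_m=C_\circ\exp(C_\circ|m|^\gamma)$ satisfy
$|\varphi_j|\le\omega_{j-i}|\varphi_i|$ for $i,j\in\mathbb Z$, and
$a_i\le\omega_{j-i}a_j$ for $i,j\ge1$ and $a\in\cA$.
\end{itemize}
\end{itemize}

\begin{theorem}[Necessity]\label{lb}
Assume (C1) and (C2). For $\alpha\in(0,1)$ there is $\underline A>0$ such that, for
all $n$ and $\rho$ with $\Sigma_n(\rho)>1$,
\[
\cR(\cA,A\rho)\ge1-\alpha\qquad\text{for all }A\le\underline A.
\]
Under (C2)(a), $\underline A$ depends only on $\alpha,R,\mathfrak a,c_\circ$. Under
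(C2)(b) it depends also on $I,\varphi,C_\circ,\gamma$.
\end{theorem}

\begin{remark}[The conditions]
Condition (C1) is much weaker than the bound on $\sum_ja_j^2$ in \cite{SJ}. It
admits Sobolev classes of every positive order. Under (C2)(a) the error density is
arbitrary. The inequalities in (C2)(b) hold for polynomial decay, and for decay
$\exp(-j^s)$ with $s<1$.

The arc in (C2)(b) is no restriction when $\sum_ja_j^2<\infty$. Indeed, an
alternative $h\neq0$ is then continuous with mean zero. So $h\le-c<0$ on an arc,
and $\fo\ge c$ there. For Sobolev exponents above $1/2$ and polynomially decaying
$|\varphi_j|$, the criterion therefore covers every null that has any alternative.
\end{remark}

\begin{proof}[Proof of Theorem \ref{lb}]
Let $\psi_j=\sqrt2\cos(2\pi j\,\cdot)$ and $\psi_{-j}=\sqrt2\sin(2\pi j\,\cdot)$ for
$j\ge1$. Let $\Pi$ and $C_2$ be the linear map and the constant of
Lemma \ref{local}. Under (C2)(a), $\Pi$ is the identity.

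\smallskip\noindent\textbf{Choice of frequencies.}
Choose a finite set of indices $l$ and sequences $a(l)\in\cA$ with
$k_{a(l)}\in B_l$ and $Z:=\sum_le^{-x_l}>1/e$. Here $x_l,k_l,\rho_l$ are the
quantities attached to $a(l)$. We define $J_l\subset\{1,\dots,k_l\}$ and amplitudes
with $2\sum_{j\in J_l}\theta_j^2=\rho_l^2$ in two cases.
\begin{itemize}
\item If $x_l=(n\rho_l^2/\nu_{k_l}^2)^2$, let $J_l=\{j\le k_l:\nu_j^4\ge2^{l-1}\}$.
Then $W_l:=2\sum_{j\in J_l}|\varphi_j|^{-4}\ge\nu_{k_l}^4/2$. Put
$\theta_j^2=\rho_l^2|\varphi_j|^{-4}/W_l$.
\item Otherwise $x_l=n\rho_l^2/m_{k_l}^2>\nu_{k_l}^4/m_{k_l}^4$. Let $J_l=\{j\}$,
where $j\le k_l$ and $|\varphi_j|^{-1}=m_{k_l}$. Then
$\nu_j^4\ge2m_{k_l}^4>2^{l+1}/x_l$.
\end{itemize}
In both cases $J_l$ meets only blocks with index in $[l-1-x_l,\,l]$. Consequently
\begin{equation}\label{overlap}
J_l\cap J_{l'}\ne\emptyset\quad\Longrightarrow\quad|l-l'|\le1+x_l+x_{l'}.
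\end{equation}
Let $\xi_l=\sum_{|j|\in J_l}\pm\theta_{|j|}\psi_j$ with independent fair signs, and
let $\xi_l'$ be an independent copy. The functions $\varphi*\psi_j$ are orthogonal
with norms $|\varphi_j|$. So for $0\le t\le1$,
\begin{equation}\label{mgf}
\E\cosh\big(tn\langle\varphi*\xi_l,\varphi*\xi_l'\rangle\big)
=\prod_{|j|\in J_l}\cosh\big(tn|\varphi_j|^2\theta_{|j|}^2\big)\le e^{tx_l}.
\end{equation}
Here we used $\cosh z\le e^{z^2/2}$ in the first case and $\cosh z\le e^{|z|}$ in
the second.

\smallskip\noindent\textbf{Definition of the mixture.}
By Lemma \ref{local}, $\E\|\Pi\xi_l\|^2\ge\rho_l^2/C_2$ and
$\|\Pi\xi_l\|^2\le C_2^2\rho_l^2$. Hence $\|\Pi\xi_l\|^2\ge\rho_l^2/(2C_2)$ with
probability at least $2\eta:=1/(2C_2^3)$. Since $\rho_l<a(l)_{k_l}$, we have
$\|\xi_l\|_{a(l)}\le1$ and $\rho_l^2\log(k_l+1)\le\mathfrak a$. By Lemma \ref{SZ}
there is $C_3=C_3(\eta,\mathfrak a)$ with $\Pb(\|\xi_l\|_\infty>C_3)\le\eta$. So
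\[
\Omega_l=\{\|\Pi\xi_l\|^2\ge\rho_l^2/(2C_2),\ \|\xi_l\|_\infty\le C_3\}
\]
has probability at least $\eta$. It is invariant under $\xi_l\mapsto-\xi_l$.

Draw $l$ with probability $\pi_l=e^{-x_l}/Z$, then draw $\xi$ from the law of
$\xi_l$ given $\Omega_l$. Put $f=\fo+\epsilon\Pi\xi$, where
$\epsilon\le(R\wedge C_3^{-1})/C_2$. By Lemma \ref{local}, $f$ is a density with
$\|h\|_{a(l)}\le R$ and $\|h\|\ge\epsilon\rho_l/\sqrt{2C_2}$.

\smallskip\noindent\textbf{Bound for the $\chi^2$-divergence.}
Let $G_\xi=(\varphi*\Pi\xi)/\sqrt{\go}$, let $\xi'$ be an independent copy of $\xi$,
and assume $t:=C_2\epsilon^2\le1/2$. The divergence of the mixture from
$\Pb_{\fo}$ satisfies
\[
1+\chi^2=\E(1+\epsilon^2\langle G_\xi,G_{\xi'}\rangle)^n
\le\E\exp(n\epsilon^2\langle G_\xi,G_{\xi'}\rangle)
=\sum_{r\ge0}\frac{(n\epsilon^2)^r}{r!}\big\|\E\,G_\xi^{\otimes r}\big\|^2 .
\]
By Lemma \ref{local}(iii), $G_\xi$ is the image of $\varphi*\xi$ under an operator
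of norm at most $\sqrt{C_2}$. Its $r$-th tensor power has norm at most $C_2^{r/2}$.
With $M_{l,r}=\E[(\varphi*\xi_l)^{\otimes r}\mid\Omega_l]$ we obtain
\[
\chi^2\le\sum_{l,l'}\pi_l\pi_{l'}\Gamma_{ll'},\qquad
\Gamma_{ll'}=\sum_{r\ge1}\frac{(tn)^r}{r!}\langle M_{l,r},M_{l',r}\rangle .
\]
Clearly $\Gamma_{ll'}^2\le\Gamma_{ll}\Gamma_{l'l'}$, and $\Gamma_{ll'}=0$ if
$J_l\cap J_{l'}=\emptyset$. Odd moments vanish by symmetry. So $\Gamma_{ll}$ is the
conditional expectation of the non-negative variable
$\cosh(tn\langle\varphi*\xi_l,\varphi*\xi_l'\rangle)-1$, given an event of
probability at least $\eta^2$. By \eqref{mgf} and convexity,
\[
\Gamma_{ll}\le\eta^{-2}(e^{tx_l}-1)\le2t\eta^{-2}e^{x_l/2}.
\]
Using \eqref{overlap} and then $e^{-(x_l+x_{l'})/2}\le(e^{-x_l}+e^{-x_{l'}})/2$,
\[
\chi^2\le\frac{2t}{\eta^2Z^2}\sum_{l,l'}e^{-(x_l+x_{l'})/2}\,e^{(1-|l-l'|)/4}
\le\frac{2t}{\eta^2Z}\sum_{d\in\mathbb Z}e^{(1-|d|)/4}\le\frac{60\,t}{\eta^2}.
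\]
Every test has risk at least $1-\frac12\sqrt{\chi^2}$. Choose $\epsilon$ so small
that this is at least $1-\alpha$, and set $\underline A=\epsilon/\sqrt{2C_2}$.
\end{proof}

\paragraph{Necessity of the conditions.}
For a single sequence $a$, the radius $\rho_a(n)/2$ always violates the criterion.
Indeed, $k_a$ is then at least the maximiser in \eqref{bench}, so
\begin{equation}\label{half}
x_a\le1/16\quad\text{and}\quad\Sigma_n(\rho(n)/2)>1 .
\end{equation}
Part (i) below thus shows that $\gamma=1$ cannot be allowed in (C2)(b). It also
applies to $a_j=\exp(-j^s)$ with $s>1$, so \cite[Theorem 6.4]{SJ} does not extend
to all nulls. Part (ii) shows that the dependence on $\mathfrak a$ cannot be removed.

\begin{proposition}\label{counter}
(i) Let $\fo=4\cdot\mathbf 1_{[0,1/4]}$ and
$\varphi(x)\propto e^{-x}\mathbf 1_{[0,1/4]}(x)$, so that $|\varphi_j|\asymp1/|j|$.
There is $c>0$ such that $a_j=O(e^{-cj})$ implies $\cR(\{a\},n^{-3/4})\to0$. For
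large $n$ the alternative is non-empty and $\rho_a(n)\ge n^{-1/2}$.

(ii) Let $\fo\equiv1$ and $R=1$. For every $\epsilon\in(0,1)$ there are $a$,
$\varphi$ and $n$ with $\cR(\{a\},\epsilon\rho_a(n))\le\epsilon$.
\end{proposition}
\begin{proof}
(i) Reject if some $Y_i$ lies in $I_0=[1/2,1)$. As $\go=0$ on $I_0$, the level is
zero, and $G=\varphi*h$ equals $g$ on $I_0$. Let $P=\sum_{|j|\le k}G_je_j$.
Nazarov's inequality \cite{Naz} states that
$\sum_j|P_j|\le(C/|E|)^{2k}\sup_E|P|$ for every set $E$ of positive measure, with an
absolute constant $C$. Apply it to $E=\{x\in I_0:|P(x)|\le4\int_{I_0}|P|\}$, which
has measure at least $1/4$. Since $\|P\|\ge(\|h\|-Ra_k)/m_k$ and
$\|G-P\|\le Ra_k$, there is an absolute $c_1$ with
\[
\int_{I_0}g\ge e^{-c_1k}\|h\|-2Ra_k .
\]
Take $c=8c_1$ and $k=\lceil c^{-1}\log n\rceil$. For $\|h\|\ge n^{-3/4}$ this gives
$\int_{I_0}g\ge e^{-c_1}n^{-7/8}-O(1/n)$, so the type II error tends to zero.
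The alternative contains small multiples of $1-F$, where $F$ is a Fej\'er kernel
centred at $1/8$ with $F\le1$ outside $[0,1/4]$. The bound on $\rho_a(n)$ comes from
$k=1$ in \eqref{bench}.

(ii) Let $J=\{3,3^2,\dots,3^d\}$ and $k=3^d$. Let $a_j=1$ for $j\le k$ and
$a_{k+1}\le\epsilon/2$. Put $\varphi_j=\eta:=d^{1/4}n^{-1/2}$ for $|j|\in J$ and
$\varphi_j=4^{-|j|}$ otherwise. For large $n$ this is a density, and $\rho_a(n)=1$.

Consider an alternative with $|h_j|\le\epsilon/(8k)$ for all $j\notin J$ with
$1\le j\le2k$. Integrating $f\ge0$ against the Riesz product
$\prod_{j\in J}(1-\cos(2\pi jx+\arg h_j))$ gives $\sum_{j\in J}|h_j|\le2$. Also
$2\sum_{j\in J}|h_j|^2\ge\epsilon^2/2$, so $\max_{j\in J}|h_j|\ge\epsilon^2/8$.

Now reject if an empirical Fourier coefficient exceeds $\epsilon^2\eta/16$ in
modulus for some $j\in J$, or exceeds $n^{-1/4}$ for another $j$ with $1\le j\le2k$.
By Hoeffding's inequality the risk is at most
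$4(d+1)\exp(-\epsilon^4\sqrt d/1024)+o(1)$ as $n\to\infty$. Take $d$ large, then
$n$ large.
\end{proof}

\section{Minimal adaptive factors}\label{s:af}
\begin{corollary}
Assume (C1) and (C2). Let $\delta_n$ be the largest
$\delta\in\{1,\frac12,\frac14,\dots\}$ with $\Sigma_n(\rho(\delta n))\le1$. Then
$1/\delta_n$ is a minimal adaptive factor over $\cA$. It is at most
$2+2\log(2\log_2n)$, whatever $\cA$ and $\varphi$ are.
\end{corollary}
\begin{proof}
For the family $\rho(\delta n)$ and $k_a\ge1$, the inequality $a_{k_a}>\rho_a$
forces $\nu_{k_a}^2\le\delta n\rho_a^2\le n$. Thus $x_a\ge1/\delta$ and
$\Sigma_n\le2\log_2(n)\,e^{1-1/\delta}$. So $\delta_n$ exists and obeys the stated
bound. Theorem \ref{ub} gives the upper bound on the risk. For the lower bound,
apply Theorem \ref{lb} to $\rho(n)/2$ if $\delta_n=1$, using \eqref{half}.
Otherwise apply it to $\rho(2\delta_nn)\ge\rho(\delta_nn)/\sqrt2$.
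\end{proof}

\begin{illustration}\label{ill}
Let $\cA$ be indexed by an arbitrary non-empty set
$S\subset[s_\star,s^\star]\subset(0,\infty)$, and let $\fo$ satisfy (C2). With
$\ell_n$ as in the table, put
\begin{equation}\label{Nn}
N_n=\#\{i\in\mathbb Z:S\cap[i/\ell_n,(i+1)/\ell_n)\ne\emptyset\}.
\end{equation}
\begin{center}
\begin{tabular}{lllll}\toprule
$a_j$ & order of $|\varphi_j|$ & $\ell_n$ & minimal factor $t_n$ & $\rho_s^2$\\\midrule
$j^{-s}$ & $j^{-p}$, $p>\frac12$ & $\log n$ & $\sqrt{1+\log N_n}$ & $(t_n/n)^{4s/(4s+4p+1)}$\\
$e^{-j^s}$ & $j^{-p}$, $p>\frac12$ & $\log\log n$ & $\sqrt{1+\log N_n}$ & $(t_n/n)(\log n)^{(2p+1/2)/s}$\\
$e^{-sj}$ & $e^{-pj}$, $p>0$ & $\log n$ & $1+\log N_n$ & $(t_n/n)^{s/(s+p)}$\\\bottomrule
\end{tabular}
\end{center}
To verify the table, consider the family $A\rho$ for fixed $A$ and large $n$. In the
three rows,
\[
k_s\asymp(A\rho_s)^{-1/s},\qquad k_s\sim(\tfrac12\log n)^{1/s},\qquad
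k_s=-s^{-1}\log(A\rho_s)+O(1).
\]
Each time $\log\nu_{k_s}$ lies within a bounded distance of a function of $s$ whose
derivative has exact order $\ell_n$. So the $k_s$ meet between $cN_n$ and $CN_n$
blocks. Inserting $k_s$ in \eqref{kraft} gives $x_s\ge cA^2(1+\log N_n)$ for
$A\ge1$, and $x_s\le CA^2(1+\log N_n)$ for $A\le1$. The constants do not depend on
$A$. Hence $\Sigma_n(A\rho)\le1$ for large $A$ and $\Sigma_n(A\rho)>1$ for small $A$.

For an interval $S$ we have $N_n\asymp\ell_n$. The first two rows then give the
factors of \cite{SJ}, now for non-uniform nulls. The third gives $\log\log n$, as in
the Gaussian model \cite{ISS}. The test with $y_l=1+2\log l$ attains all three.
For $S=\{1+2^{-i}:i\ge1\}$ the Sobolev factor drops to $\sqrt{\log\log\log n}$.
\end{illustration}

\section{Exact adaptive risk}\label{s:ex}
In this section we assume (C2)(a) and
\begin{equation}\label{kappa}
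j^p|\varphi_j|=\kappa+O(1/\log j)\quad\text{as }j\to\infty,\qquad p>1/2,\ \kappa>0 .
\end{equation}
Let $S\subset[s_\star,s^\star]\subset(0,\infty)$ be infinite. We treat
(o) $a_j=j^{-s}$ with $\ell_n=\log n$, and (s) $a_j=\exp(-j^s)$ with
$\ell_n=\log\log n$. The number $N_n$ in \eqref{Nn} tends to infinity. Fix
$D\in\mathbb R$ and put
\[
q=4p+1,\qquad u=\sqrt{2\log N_n}+D,\qquad\sigma=\frac{2\|\go\|\,u}{\kappa^2n}.
\]
Define the radii $r=(r_s)_{s\in S}$ by
\begin{align*}
\text{(o)}\quad r_s^2&=\Big(\frac{(q+4s)\,\sigma^2}{2q(q+2s)}\Big)^{\frac{2s}{q+4s}}
\Big(\frac{(q+4s)R^2}{q}\Big)^{\frac q{q+4s}},&
\text{(s)}\quad r_s^2&=\frac{\sigma}{\sqrt q}\Big(\frac{\log n}2\Big)^{\frac q{2s}}.
\end{align*}

\begin{theorem}[Exact risk]\label{exact}
In both cases $\cR(\cA,r)\to\Phi(-D)$ as $n\to\infty$, where $\Phi$ is the standard
normal distribution function. For any compact interval of values $R>0$, one
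sequence of tests attains this limit uniformly over the interval.
\end{theorem}

In particular, take $D=0$. Then $\cR(\cA,Ar)$ tends to $0$ for every $A>1$ and to
$1$ for every $A<1$. The null enters only through $\|\fo*\varphi\|$, and the set $S$
only through $N_n$.

\paragraph{Preliminaries.}
In case (o) we use Ermakov's filter $w(t)=(1-t^{2s})_+$ from \cite{Erm}. In case (s)
let $w=\mathbf 1_{[0,1]}$. Put $I_0=\int_0^1t^{4p}w$, $I_2=\int_0^1t^{4p}w^2$ and
$I_1=I_0-I_2$. In case (o),
\[
I_1=\int_0^1t^{4p+2s}w,\qquad\frac{I_1}{I_0}=\frac q{q+4s},\qquad
\frac{I_0^2}{I_2}=\frac{q+4s}{2q(q+2s)}.
\]
Define $K=K_s$ by $K^{q+4s}=R^4I_2/(I_1\sigma)^2$ in case (o), and by
$K^s=\frac12\log n$ in case (s). Writing $r$ for $r_s$, we have
\begin{equation}\label{ident}
r^2=\sigma K^{q/2}I_0/\sqrt{I_2},\qquad\text{and in case (o)}\qquad
R^2K^{-2s}=r^2I_1/I_0 .
\end{equation}
All estimates below are for large $n$, uniformly in $s\in[s_\star,s^\star]$ and in
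$R$ from a compact interval. The definitions give
\[
e^{c\ell_n}\le K\le n^{2/3},\qquad-\partial_s\log K\asymp\ell_n,\qquad
|\partial_s\log r|\le C\ell_n,\qquad u^2=O(\log\ell_n),
\]
and $r\le n^{-c}$. Put $\eps=u^{-2}$. Then $1/\log K$ is smaller than every power of
$\eps$.

\begin{proof}[Proof of the upper bound in Theorem \ref{exact}]
\textbf{Definition of the test.}
Round $s\in S$ down to the grid $s_\star+(\eps/\ell_n)\mathbb Z$, and round $\log R$
up to $\eps\mathbb Z$. This enlarges the ellipsoid and changes $r$ by a factor
$1+O(\eps)$. There are $O(N_nu^4)\le N_nu^5$ resulting pairs. It suffices to treat,
for each of them, alternatives with $\|h\|_a\le R$ and $\|h\|^2\ge(1-C\eps)r^2$.

For each pair take $T_w$ with $w_j=w(|j|/K)$ for $j\ne0$, and put
$v^2=2V^2\|\go\|^2/(n(n-1))$. Reject if $T_w>tv$ for some pair, where
\[
t=\sqrt{2\log(N_nu^5)}=u-D+o(1).
\]
By \eqref{kappa}, $V^2=(1+O(\eps))\,2\kappa^{-4}K^qI_2$ and $M^2=O(V^2/K)$. So
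\eqref{ident} gives $uv=(1+O(\eps))r^2I_2/I_0$.

\smallskip\noindent\textbf{Normal approximation.}
The ratio $\sum_j\lambda_j\lambda_{j+m}/V^2$ lies in $[0,1]$. By \eqref{kappa} and
convergence of Riemann sums, it tends to $1$ for each fixed $m$. Hence \eqref{second}
shows that $\Var U\le v^2$ under the null. It also shows that $\Var U\sim v^2$
whenever $\|g-\go\|\to0$ and $\|g\|_\infty$ stays bounded. In that situation, by
Lemmas \ref{kernel} and \ref{BE}, the distribution function of $U/\sqrt{\Var U}$ is
uniformly within $O(K^{-1/5}+(K/n)^{1/5})=O(e^{-c\ell_n})$ of $\Phi$. The type I
error is therefore at most
\[
N_nu^5\big(1-\Phi(t)+O(e^{-c\ell_n})\big)\le1/t+o(1)\to0 .
\]

\smallskip\noindent\textbf{Power.}
We have $\|h\|^2-\mu\le R^2\sup_j(1-w_j)a_j^2$. This bound is at most $r^2I_1/I_0$
in case (o), and at most $R^2/n=O(\eps r^2)$ in case (s). Thus
$\mu\ge(1-O(\eps))r^2I_2/I_0\ge(u-o(1))v$.

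If $\mu\ge u^2v$, then \eqref{var} and Chebyshev's inequality give
$\Pb_f(T_w\le tv)=O(u^{-2})$. If $\mu<u^2v$, then
$\|g-\go\|^2\le\|h\|^2=O(ur^2)\to0$ and $\Var L=O(u^2v^2/\sqrt K)=o(v^2)$. Hence
\[
\Pb_f(T_w\le tv)=\Phi(t-\mu/v)+o(1)\le\Phi(-D)+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{exact}]
\textbf{Definition of the mixture.}
Let $\tilde g=\sum_{|j|\le d}\go_je_j$ with $d=\lceil\eps^{-1/(p-1/2)}\rceil$. By
Cauchy--Schwarz, $\|\tilde g-\go\|_\infty=O(d^{1/2-p})=O(\eps)$. So $\tilde g$ is a
density bounded away from zero and infinity, and $\go\ge\vartheta\tilde g$ for some
$\vartheta=1-C\eps$. Note that $d/K$ is smaller than every power of $\eps$.

Take one point of $S$ from each interval counted in \eqref{Nn}, and keep every
$\lceil C\log u\rceil$-th of them. This gives $s_1<\dots<s_N$ with
$N_n/u\le N\le N_n$ and $K_{s_{l+1}}\le\eps K_{s_l}/2$.

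Fix $s=s_l$. Put $\eta=u^{-3/2}$, $\bar r=(1+\eta)r$ and
$\bar K=(1-2\eta/s_\star)K$, so that $\eps=o(\eta)$ and $u\eta\to0$. With
independent standard normal $Z_j$ and $t_j=|j|/\bar K$, let
\[
\xi=\sum_{j\ne0}\beta_jZ_j\psi_j,\qquad
\beta_j^2=\frac{\kappa^2\bar r^2}{2I_0\|\tilde g\|^2\bar K^{2p+1}}\,
t_j^{2p}w(t_j)\,\mathbf 1\{\eps\le t_j\le1\}.
\]
Let $\tilde h$ be the trigonometric polynomial with $\varphi*\tilde h=\tilde g\xi$.
It has mean zero and degree at most $(1-\eta/s_\star)K$. The Fourier coefficients of
$\xi$ are uncorrelated, so \eqref{kappa} gives
\[
\E\|\tilde h\|^2=\sum_{j,m}\beta_j^2|\tilde g_m|^2|\varphi_{j+m}|^{-2}
=(1+O(\eps))\bar r^2 .
\]
In case (o), the same computation and \eqref{ident} give
\[
\E\|\tilde h\|_a^2=(1+O(\eps))\bar r^2\bar K^{2s}I_1/I_0\le(1-\eta)R^2 .
\]
In case (s), $\|\tilde h\|_a^2\le n^{1-\eta/2}\|\tilde h\|^2$, and
$n^{1-\eta/2}r^2\to0$.

The covariance operator of $\tilde h$ has norm $O(K^{2p}\max_j\beta_j^2)=O(r^2/K)$.
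Thus $\|\tilde h\|^2$, and in case (o) also $\|\tilde h\|_a^2$, has relative standard
deviation $O(K^{-1/2})=o(\eta)$. Moreover $\Var\tilde h(x)=O(r^2)$ and
$\Var\xi(x)=O(r^2K^{-2p})$ for all $x$. Together with Lemma \ref{SZ}, this shows
that with probability $1-o(1)$,
\begin{equation}\label{good}
\|\vartheta\tilde h\|\ge r,\quad\|\tilde h\|_a\le R,\quad
\|\tilde h\|_\infty\le c_\circ,\quad\|\xi\|_\infty\le CrK^{-p}\sqrt{\log K}.
\end{equation}
We draw $l$ uniformly and condition $\xi$ on \eqref{good}. Then
$f=\fo+\vartheta\tilde h$ belongs to the alternative.

\smallskip\noindent\textbf{Reduction step.}
The observations have density $g=\vartheta\tilde g(1+\xi)+(\go-\vartheta\tilde g)$.
Let $F$ be the distribution function of $\tilde g$. A sample from $g$ can be
generated from a sample with density $1+\xi\circ F^{-1}$, without knowing $\xi$:
apply $F^{-1}$, and with probability $1-\vartheta$ replace the point by a draw from
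$(\go-\vartheta\tilde g)/(1-\vartheta)$. So it suffices to bound the Bayes risk of
randomised tests of $\xi=0$ based on the density $1+\xi\circ F^{-1}$.

We use Nussbaum's theorem \cite[Theorem 1.1]{Nus}. It concerns densities $\phi$ on
$[0,1]$ that lie in a fixed H\"older ball of exponent above $1/2$ and are bounded
below by a fixed positive constant. For these, the Le Cam distance between an
$n$-sample and the observation of $2\sqrt{n\phi(t)}\,dt+dW(t)$, with $W$ a Brownian
motion, tends to zero.

By \eqref{good} and Bernstein's inequality for trigonometric polynomials, the
H\"older norm of $\xi\circ F^{-1}$ with exponent $p\wedge1$ is
$O(r\sqrt{\log K})=o(1)$. So the theorem applies. Linearising the square root costs
\[
O(\sqrt n\|\xi\|_\infty^2)=O(u\sqrt{K/n}\,\log K)=o(1)
\]
in total variation. Removing the conditioning on \eqref{good} also costs $o(1)$. We
may thus assume that we observe $\sqrt n\,\xi(F^{-1}(t))\,dt+dW(t)$ with Gaussian
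$\xi$. Let $Q_0$ be the law under the null, $Q_l$ the law under the $l$-th prior,
and $L_l=dQ_l/dQ_0$.

\smallskip\noindent\textbf{Bound for the likelihood ratios.}
We have $\langle\xi\circ F^{-1},\xi'\circ F^{-1}\rangle=\int\tilde g\xi\xi'$. The
frequencies used by different priors are more than $d$ apart. So the priors live on
orthogonal subspaces, and the $L_l$ are independent under $Q_0$.

Let $c_i\ge0$ be the eigenvalues of the matrix
$(n\beta_i\beta_j\int\tilde g\psi_i\psi_j)_{i,j}$, and put
$v_l^2=\frac12\sum_ic_i^2$. Then $\max_ic_i=O(u/\sqrt K)$. In the exponential basis,
\[
v_l^2=\frac{n^2}2\sum_{i,j}\beta_i^2\beta_j^2|\tilde g_{i-j}|^2
\le\frac{n^2}2\|\tilde g\|^2\sum_j\beta_j^4
=(1+O(\eps))\frac{n^2\kappa^4\bar r^4I_2}{4\|\tilde g\|^2I_0^2\bar K^q}
=(1+O(\eta))u^2 .
\]
Thus $v_l\le u+o(1)$, and the terms $i=j$ give $v_l\ge cu$. Under $Q_l$, with
independent standard normal $Z_i'$,
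\[
\log L_l=\tfrac12\sum_i\big(c_iZ_i'^2-\log(1+c_i)\big)\le v_l^2/2+v_l\zeta_l,\qquad
\zeta_l=\sum_i\frac{c_i(Z_i'^2-1)}{2v_l}.
\]
By Lyapunov's theorem $\zeta_l$ is asymptotically standard normal, uniformly in $l$.
Since $\sqrt{2\log(N/u)}=u-D+o(1)$,
\[
Q_l(L_l\le N/u)\ge Q_l\Big(\zeta_l\le\frac{\log(N/u)}{v_l}-\frac{v_l}2\Big)
\ge\Phi(-D)-o(1).
\]
We finish by truncation, as in \cite[Chapter 7]{IS}. Let
$\tilde L=N^{-1}\sum_lL_l\mathbf 1\{L_l\le N/u\}$. Under $Q_0$ its mean lies between
$\Phi(-D)-o(1)$ and $1$, and by independence its variance is at most $1/u$. The
Bayes risk of any test is therefore at least
$\E_{Q_0}(1\wedge\tilde L)\ge\Phi(-D)-o(1)$.
\end{proof}

\appendix
\section{Appendix: auxiliary results}
For a canonical symmetric kernel $H$ and independent $Y,Y'\sim g$, write
\[
\mathsf A=\|H\|_\infty,\qquad\mathsf B^2=\sup_z\E H^2(Y,z),\qquad
\mathsf C^2=\E H^2(Y,Y').
\]
Let $\mathsf D$ be the norm of the integral operator with kernel $H$ on $L^2(g)$,
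and let $U=\frac1{n(n-1)}\sum_{i\ne i'}H(Y_i,Y_{i'})$.

\begin{lemma}[{\cite[Theorem 3.4.8]{GN}; see also \cite[Proposition A.1]{SJ}}]\label{conc}
There is an absolute constant $C$ such that, for $z>0$, $U$ exceeds
$C(\mathsf C\sqrt z/n+\mathsf Dz/n+\mathsf Bz^{3/2}/n^{3/2}+\mathsf Az^2/n^2)$ with
probability at most $e^{1-z}$.
\end{lemma}

\begin{lemma}\label{kernel}
The kernel $H_g$ satisfies $\mathsf A\le4\sqrt{2k}\,V$,
$\mathsf B^2\le4\|g\|_\infty V^2$, $\mathsf C^2\le\|g\|_\infty V^2$,
$\mathsf D\le\|g\|_\infty M$ and
\begin{equation}\label{second}
0\le\sum_m|g_m|^2\sum_j\lambda_j\lambda_{j+m}-\mathsf C^2\le2\|g\|_\infty\|g\|^2M^2 .
\end{equation}
\end{lemma}
\begin{proof}
The first bound is Cauchy--Schwarz. By Parseval,
$\E H_g^2(Y,z)\le\|g\|_\infty\sum_j\lambda_j^2|e_j(z)-\bar g_j|^2$, which gives the
next two. For centred $\zeta,\zeta'$ in the unit ball of $L^2(g)$,
\[
|\E H_g(Y,Y')\zeta(Y)\zeta'(Y')|\le M\|\zeta g\|\,\|\zeta'g\|\le M\|g\|_\infty .
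\]
Finally, $H_g$ is the canonical part in the Hoeffding decomposition of
$\sum_j\lambda_je_j(z-y)$. The second moment of this kernel is the double sum in
\eqref{second}. It exceeds $\mathsf C^2$ by at most
$2\E|\sum_j\lambda_jg_je_j(Y)|^2\le2\|g\|_\infty\|g\|^2M^2$.
\end{proof}

\begin{lemma}\label{BE}
If $\mathsf C>0$, then
$\sup_t|\Pb(U\le t\sqrt{\Var U})-\Phi(t)|
\le C\big(\mathsf D^2/\mathsf C^2+\mathsf A^2/(n\mathsf C^2)\big)^{1/5}$.
\end{lemma}
\begin{proof}
We follow the martingale argument of Hall \cite{Hal}. The variables
$X_i=\sum_{i'<i}H(Y_i,Y_{i'})$ are martingale differences with total variance
$s_n^2=\binom n2\mathsf C^2$. Let $Q$ be the sum of their conditional variances. By
\cite[Theorem 1]{Hae}, the left-hand side is at most
$C\big(s_n^{-4}(\sum_i\E X_i^4+\Var Q)\big)^{1/5}$.

Put $G(y,z)=\E H(Y,y)H(Y,z)$. Both $\E G(Y,Y)^2$ and $\E H^4(Y,Y')$ are at most
$\mathsf A^2\mathsf C^2$, and $\E G(Y,Y')^2\le\mathsf D^2\mathsf C^2$. Conditioning
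on $Y_i$ gives $\E X_i^4\le4n^2\mathsf A^2\mathsf C^2$. Also
$Q=\sum_{i,i'}(n-i\vee i')G(Y_i,Y_{i'})$ and $G$ is canonical. Hence
$\Var Q\le n^3\mathsf A^2\mathsf C^2+2n^4\mathsf D^2\mathsf C^2$.
\end{proof}

\begin{lemma}[Salem--Zygmund \cite{SZ}]\label{SZ}
Let $\xi$ be a random real trigonometric polynomial of degree at most $k$ with
$\E e^{z\xi(x)}\le e^{z^2\varrho^2/2}$ for all real $z$ and all $x$. Then
$\Pb(\|\xi\|_\infty>2t\varrho)\le14k\,e^{-t^2/2}$ for $t>0$.
\end{lemma}
\begin{proof}
Since $\|\xi'\|_\infty\le2\pi k\|\xi\|_\infty$, the sup-norm is at most twice the
maximum of $|\xi|$ over $7k$ equidistant points. Apply a union bound.
\end{proof}

\begin{lemma}[Localisation]\label{local}
Under (C2) there are a constant $C_2\ge1$ and a linear map $\Pi$ on the real
trigonometric polynomials $\xi$ with mean zero such that:
\begin{itemize}
\item[(i)] $\int\Pi\xi=0$ and $|\Pi\xi|\le C_2\|\xi\|_\infty\fo$ almost everywhere;
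\item[(ii)] $\|\Pi\xi\|\le C_2\|\xi\|$, and $\|\Pi\xi\|_a\le C_2\|\xi\|_a$ for all
$a\in\cA$;
\item[(iii)] $\varphi*\Pi\xi$ vanishes where $\go$ does, and
$\int(\varphi*\Pi\xi)^2/\go\le C_2\|\varphi*\xi\|^2$;
\item[(iv)] $\|\Pi\psi_j\|^2+\|\Pi\psi_{-j}\|^2\ge2/C_2$ for all $j\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
Under (C2)(a) take the identity and $C_2=1/c_\circ$. Under (C2)(b) we use Ingham's
construction \cite{Ing}. Fix $\gamma'\in(\gamma,1)$ and let $b$ be the infinite
convolution of the uniform densities on $[0,c\,i^{-1/\gamma'}]$, $i\ge1$. For small
$c$, and after a translation, $b$ is supported in a compact arc $I'\subset I$.
Moreover
\[
|b_m|\le\prod_{i\ge1}\Big(1\wedge\frac{i^{1/\gamma'}}{\pi c|m|}\Big)
\le2^{-\lfloor(\pi c|m|/2)^{\gamma'}\rfloor},
\]
so $W=\sum_m\omega_m|b_m|$ is finite. Put $\Pi\xi=b\cdot(\xi-\int b\xi)$. Then (i)
and the first part of (ii) are immediate.

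Young's inequality for the convolution of Fourier coefficients gives
\[
\|b\xi\|_a\le W\|\xi\|_a,\qquad\|\varphi*(b\xi)\|\le W\|\varphi*\xi\|.
\]
Since $\|b\|_a\le W/a_1$ and $|\int b\xi|\le\|b\|a_1\|\xi\|_a$, part (ii) follows.

Next, $1=\varphi_0\le\omega_j|\varphi_j|$ gives $|\int b\xi|\le W\|\varphi*\xi\|$.
Hence $\|\varphi*\Pi\xi\|\le W(1+\|b\|)\|\varphi*\xi\|$. The function
$\varphi*\Pi\xi$ vanishes outside the compact set $I'+\operatorname{supp}\varphi$.
For $y$ in this set, $y-I$ is a neighbourhood of a point of
$\operatorname{supp}\varphi$, so $\go(y)\ge c_\circ\int_{y-I}\varphi>0$. As $\go$ is
continuous, it is bounded away from zero there. This proves (iii).

The left-hand side of (iv) equals $2\|b\cdot(e_j-b_{-j})\|^2$. It is positive for
each $j$ and tends to $2\|b\|^2$, which proves (iv).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bar} Y. Baraud. Non-asymptotic minimax rates of testing in signal detection. \emph{Bernoulli} 8 (2002), 577--606.
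\bibitem{BHL} Y. Baraud, S. Huet and B. Laurent. Adaptive tests of linear hypotheses by model selection. \emph{Ann. Statist.} 31 (2003), 225--251.
\bibitem{BMP} C. Butucea, C. Matias and C. Pouet. Adaptive goodness-of-fit testing from indirect observations. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009), 352--372.
\bibitem{Erm} M. S. Ermakov. Minimax detection of a signal in a Gaussian white noise. \emph{Theory Probab. Appl.} 35 (1990), 667--679.
\bibitem{FL} M. Fromont and B. Laurent. Adaptive goodness-of-fit tests in a density model. \emph{Ann. Statist.} 34 (2006), 680--720.
\bibitem{GN} E. Gin\'e and R. Nickl. \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press, 2016.
\bibitem{Hae} E. Haeusler. On the rate of convergence in the central limit theorem for martingales with discrete and continuous time. \emph{Ann. Probab.} 16 (1988), 275--299.
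\bibitem{Hal} P. Hall. Central limit theorem for integrated square error of multivariate nonparametric density estimators. \emph{J. Multivariate Anal.} 14 (1984), 1--16.
\bibitem{Ing} A. E. Ingham. A note on Fourier transforms. \emph{J. London Math. Soc.} 9 (1934), 29--32.
\bibitem{ISS} Yu. I. Ingster, T. Sapatinas and I. A. Suslina. Minimax signal detection in ill-posed inverse problems. \emph{Ann. Statist.} 40 (2012), 1524--1549.
\bibitem{IS} Yu. I. Ingster and I. A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.
\bibitem{JN} P. Ji and M. Nussbaum. Sharp minimax adaptation over Sobolev ellipsoids in nonparametric testing. \emph{Electron. J. Stat.} 11 (2017), 4515--4562.
\bibitem{KG} S. Kotekal and C. Gao. Minimax signal detection in sparse additive models. arXiv:2304.09398.
\bibitem{LP} C. Lacour and T. M. Pham Ngoc. Goodness-of-fit test for noisy directional data. \emph{Bernoulli} 20 (2014), 2131--2168.
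\bibitem{LLM} B. Laurent, J.-M. Loubes and C. Marteau. Non asymptotic minimax rates of testing in signal detection with heterogeneous variances. \emph{Electron. J. Stat.} 6 (2012), 91--122.
\bibitem{Naz} F. L. Nazarov. Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type. \emph{St. Petersburg Math. J.} 5 (1994), 663--717.
\bibitem{Nus} M. Nussbaum. Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.} 24 (1996), 2399--2430.
\bibitem{SZ} R. Salem and A. Zygmund. Some properties of trigonometric series whose terms have random signs. \emph{Acta Math.} 91 (1954), 245--301.
\bibitem{SJ} S. Schluttenhofer and J. Johannes. Adaptive minimax testing for circular convolution. arXiv:2007.06388.
\bibitem{SJb} S. Schluttenhofer and J. Johannes. Minimax testing and quadratic functional estimation for circular convolution. arXiv:2004.12714.
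\bibitem{SJc} S. Schluttenhofer and J. Johannes. Adaptive minimax testing in inverse Gaussian sequence space models. arXiv:2002.07623.
\bibitem{Spo} V. G. Spokoiny. Adaptive hypothesis testing using wavelets. \emph{Ann. Statist.} 24 (1996), 2477--2498.
\end{thebibliography}
\end{document}
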